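\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trN}{\operatorname{tr}_N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\OP}{O_{\mathbb P}}

\title{A short proof of asymptotic normality for spectral-tail likelihoods
under fixed-domain sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

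\begin{document}
\maketitle

\begin{abstract}
Simas and Wallin proved that the joint maximum likelihood estimator of the
scale and roughness of a stationary Gaussian random field, sampled on a regular
grid in a fixed cube, is asymptotically normal. We give a short,
self-contained proof of their theorem, in every dimension and under a weaker
spectral assumption. The likelihood depends on ratios of Toeplitz matrices,
and such a ratio is a compressed multiplication operator on a weighted space of
trigonometric polynomials. One Cauchy--Schwarz estimate for the Christoffel
function of this space gives every trace bound and trace limit that is needed.
Low frequencies require no separate matrix analysis, and generalized locally
Toeplitz theory, Hellinger bounds, chaining and contiguity are not used. The
same argument proves local asymptotic normality, the limits when one parameter
is known, and the extension to misspecified covariances.
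\end{abstract}

\noindent\textbf{Keywords:} fixed-domain asymptotics; Gaussian likelihood;
local asymptotic normality; Christoffel function; Toeplitz matrices;
covariance misspecification.

\noindent\textbf{MSC 2020:} Primary 62M30; Secondary 62F12, 15B05.

\section{Introduction}

A sample from a stationary Gaussian random field can grow because the observed
region expands, or because a bounded region is sampled more finely. In the
second case, the fixed-domain regime, new observations are informative mainly
about high frequencies \cite{Stein}. If the spectral density on $\R^d$ behaves
like $c_\infty|\omega|^{-2\alpha}$ at infinity, the natural targets of
inference are therefore the scale $c_\infty$ and the roughness $\alpha$.

Simas and Wallin \cite{SW} determined the limit law of the joint maximum
likelihood estimator (MLE) of $\tau=\log c_\infty$ and $\alpha$ from $N$
observations on a grid of mesh $h$. Their main theorem
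\cite[Theorem~4.4]{SW} states that
\[
 \sqrt N\begin{pmatrix}
 \widehat\tau-\tau_0-2\log(1/h)\,(\widehat\alpha-\alpha_0)\\
 \widehat\alpha-\alpha_0\end{pmatrix}
 \Rightarrow\mathcal N(0,J^{-1})
\]
for an explicit matrix $J$. They also prove local asymptotic normality (LAN).

Two features make this result difficult. First, the rescaled covariance matrix
is a Toeplitz matrix $T(f)$ whose symbol $f$ tends to a nonintegrable function.
In \cite{SW} this is handled by generalized locally Toeplitz (GLT) theory,
low-rank approximation of the low frequencies, and eigenvalue counting. Second,
the likelihood has only one derivative in $\alpha$ and is maximized globally.
For this, \cite{SW} uses Hellinger separation, growing parameter nets, generic
chaining and a decomposition into dyadic shells.

We deal with the first difficulty by changing the inner product. The law of the
likelihood ratio is governed by matrices $T(f)^{-1}T(fw)$ in which $w$ is only
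mildly singular. Such a matrix represents multiplication by $w$, compressed to
a space of trigonometric polynomials in $L^2(f)$. Traces of products of these
matrices are controlled by a single probability density $\kappa$, built from
the Christoffel function of the space. One application of the Cauchy--Schwarz
inequality shows that $\kappa$ is bounded, even at the singularity, and that it
tends to one in $L^1$.

The second difficulty is one-dimensional, because the data enter only through
one quadratic form indexed by $\alpha$. Globally, its logarithmic derivative
has a deterministic upper bound, so consistency can be checked at finitely many
fixed values of $\alpha$. Locally, the fundamental theorem of calculus bounds
the stochastic remainder by one random variable with vanishing mean. The
resulting LAN expansion is valid on every shrinking neighborhood, so it gives
the rate of the MLE as well as its limit.

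No result of \cite{SW} is used in the proofs. Beyond elementary analysis and
linear algebra, they need only H\"older's inequality for matrices and
Lyapunov's central limit theorem.

\subsection*{Outline of the paper}
Section~\ref{sec:lit} discusses earlier work and the origin of the tools.
Section~\ref{sec:field} describes the model and proves the trace theorem.
Section~\ref{sec:mle} states the limit theorems, and Section~\ref{sec:lan}
derives the estimator limits from a global and a local property of the
likelihood. Section~\ref{sec:mis} treats misspecification, and
Section~\ref{sec:disc} comments on the scope of the argument. The remaining
proofs are in the appendices.

\section{Related literature}\label{sec:lit}

\subsection*{One-dimensional models}
For a fixed long-memory spectral density, Dahlhaus
\cite[Theorem~5.1]{Dahlhaus} proves limits for traces of products of Toeplitz
matrices and their inverses, and bases the theory of the exact MLE on them.
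Theorem~\ref{thm:trace} below plays the same role. Brouste and Fukasawa
\cite{BF} show that fractional Gaussian noise observed at high frequency
requires a nondiagonal rate matrix. Chong and Mies \cite{CM} treat triangular
arrays of stationary time series, and Petit \cite{Petit} treats a periodized
Mat\'ern process. Our consistency argument follows the classical plan of
bounding the quadratic form only from below, as in Hannan \cite{Hannan}.

\subsection*{Spatial covariance estimation}
Stein \cite[Section~6.7]{Stein} computes the information for scale and
roughness in a periodic model. The closest work is \cite{SW}: the model, the
normalization and all the limit laws proved here come from that paper. The idea
of obtaining rate and limit together from a remainder that may grow with the
local parameter is standard in $M$-estimation; see Pollard \cite{Pollard}.

Castruccio \cite{CasB} develops an efficiency theory that also allows nuisance
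parameters, irregular designs and measurement error, and that includes the grid
MLE with unknown smoothness. It assumes a power-law expansion of the spectrum
with a remainder of relative order greater than $d/2$, and its grid theorem
assumes that the log-spectrum varies slowly in frequency. Neither condition is
imposed in \cite{SW} or here. This comparison rests on the main text of
\cite{CasB}; we have not examined its supplementary proofs.

\subsection*{Christoffel functions and Toeplitz operators}
The analytic devices used below are known in other settings. For a fixed weight
on the circle, M\'at\'e, Nevai and Totik \cite{MNT} give the limit of the
Christoffel function, and Mastroianni and Totik \cite{MT} give uniform bounds
for doubling weights. Passing from a pointwise upper bound to convergence by a
dimension count, and then to Toeplitz operators, is a method from the theory of
Bergman kernels \cite{Berndtsson,Berman}; see \cite{Finski} for a general form
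of the last step. The rank argument in Theorem~\ref{thm:trace} is a
multivariate version of Simon \cite[Propositions~2.1--2.3]{SimonCD}, and the
use of Jensen's inequality there goes back to Berezin \cite{Berezin}.

Two recent papers use related estimates. For continuous observation, Castruccio
\cite[Theorems~1 and~2]{CasA} writes a relative covariance as a compressed
multiplication operator and bounds its Hilbert--Schmidt norm by a pointwise
estimate. In \cite{Sharp}, a reproducing formula and the Cauchy--Schwarz
inequality give an operator-norm bound for one-dimensional Toeplitz matrices.
Our contribution is to apply such devices to the varying singular weights of
fixed-domain sampling, and to reduce the theorem of \cite{SW} to them.

\section{The sampled field and its spectral assumptions}\label{sec:field}

Let $Y$ be a centered stationary Gaussian field on $\R^d$ with covariance
function $x\mapsto(2\pi)^{-d}\int e^{\ii\omega\cdot x}S_\varphi(\omega)\,d\omega$.
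The parameter is $\varphi=(\tau,\alpha)\in\R\times A$, where
$A=[\alpha_-,\alpha_+]\subset(d/2,\infty)$. A dot denotes $\partial_\alpha$.
The positive constants $c$ and $C$ may change from line to line, but do not
depend on the sample size, on $\varphi$ or on the frequency.

\begin{assumption}\label{ass:tail}
We have $S_\varphi(\omega)=e^\tau(1+|\omega|^2)^{-\alpha}s_\alpha(\omega)$,
where $s_\alpha(\omega)$ is measurable and even in $\omega$ and continuously
differentiable in $\alpha$. Uniformly in $\alpha\in A$,
\[
 c\le s_\alpha\le C,\qquad |\dot s_\alpha|\le C,\qquad
 |s_\alpha(\omega)-1|+|\dot s_\alpha(\omega)|\to0
 \quad\text{as }|\omega|\to\infty.
\]
\end{assumption}

\begin{remark}\label{rem:SW}
This is implied by \cite[Assumption~4.1]{SW}. That condition requires
$e^{-\tau}S_\varphi=(1+|\omega|^2)^{-\alpha}+S^{\mathrm{rem}}_\alpha$ to be even,
strictly positive, jointly continuous and continuously differentiable in
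$\alpha$, with
\[
 |\partial_\alpha^{\,j}S^{\mathrm{rem}}_\alpha(\omega)|
 \le C(1+|\omega|^2)^{-\alpha-\varepsilon}\{1+\log(2+|\omega|)\}^j,
 \qquad j=0,1,
\]
for some $\varepsilon>0$. Then
$s_\alpha=1+(1+|\omega|^2)^\alpha S^{\mathrm{rem}}_\alpha$ satisfies
\[
 |s_\alpha-1|+|\dot s_\alpha|
 \le C(1+|\omega|^2)^{-\varepsilon}\{1+\log(2+|\omega|)\}.
\]
This gives the upper bounds, the limit, and the lower bound outside a ball.
Inside the ball, the lower bound follows from positivity and joint continuity.
\end{remark}

\subsection{Regular-grid sampling}

Fix $L>0$, and put $h=L/(n-1)$, $\mathcal I_n=\{0,\dots,n-1\}^d$ and $N=n^d$.
We observe $Y_n=(Y(hj))_{j\in\mathcal I_n}$, with $n$ so large that $h<1$.
Let $\nu$ be the uniform probability measure on $Q=[-\pi,\pi]^d$, and let
$\|\cdot\|_p$ be the norm of $L^p=L^p(\nu)$. For $f\in L^1$, set
\[
 T(f)=\Bigl(\int e^{-\ii(j-l)\cdot\theta}f(\theta)\,d\nu(\theta)
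 \Bigr)_{j,l\in\mathcal I_n}.
\]
If $f\ge0$, then $T(f)\succeq0$. The substitution $\omega=(\theta+2\pi k)/h$,
with $\theta\in Q$ and $k\in\Z^d$, shows that the covariance matrix of $Y_n$ is
\begin{equation}\label{eq:b}
 \Sigma_\varphi=e^\tau h^{2\alpha-d}\,T(b_{n,\alpha}),\qquad
 b_{n,\alpha}(\theta)=\sum_{k\in\Z^d}
 \frac{s_\alpha((\theta+2\pi k)/h)}{(h^2+|\theta+2\pi k|^2)^{\alpha}}.
\end{equation}
The symbol $b_{n,\alpha}$ is even and periodic. Define
\[
 \rho_{n,\alpha}=\partial_\alpha\log b_{n,\alpha},\qquad
 \psi_\alpha(\theta)=\sum_{k\in\Z^d}|\theta+2\pi k|^{-2\alpha},\qquad
 r_\alpha=\partial_\alpha\log\psi_\alpha .
\]

\begin{lemma}\label{lem:symbol}
Under Assumption~\ref{ass:tail}, $T(b_{n,\alpha})$ is positive definite and
continuously differentiable in $\alpha$, and the following hold.
\begin{enumerate}
\item[(a)] $b_{n,\alpha}(\theta)\le
C(1+|\zeta|/h)^{2\alpha_+}\,b_{n,\alpha}(\theta-\zeta)$ for all
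$\theta,\zeta\in\R^d$.
\item[(b)] On $Q$ we have $\rho_{n,\alpha}\ge-C$ and
$|\rho_{n,\alpha}|\le\Gamma$, where
$\Gamma(\theta)=C+2\bigl|\log|\theta|\bigr|$.
\item[(c)] If $\alpha_n\to\alpha$ in $A$ and $\theta_n\to\theta\ne0$ in $Q$,
then $b_{n,\alpha_n}(\theta_n)\to\psi_\alpha(\theta)$ and
$\rho_{n,\alpha_n}(\theta_n)\to r_\alpha(\theta)$.
\end{enumerate}
\end{lemma}

The proof, in Appendix~\ref{app:symbol}, separates the term $k=0$ from the
others. The same separation gives
\begin{equation}\label{eq:origin}
 \psi_\alpha(\theta)\sim|\theta|^{-2\alpha},\qquad
 r_\alpha(\theta)\sim2\log(1/|\theta|),\qquad\theta\to0 .
\end{equation}

\subsection{A Christoffel bound for singular symbols}

Write $f=b_{n,\alpha}$. Let $\mathcal P_n$ be the complex span of
$e^{\ii j\cdot\theta}$, $j\in\mathcal I_n$, with the inner product of
$L^2(f\,d\nu)$. The Gram matrix of these exponentials is $T(f)$. For an
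orthonormal basis $U_1,\dots,U_N$ of $\mathcal P_n$, put
\begin{equation}\label{eq:kappa}
 \kappa_{n,\alpha}(\theta)=\frac{f(\theta)}N\sum_{j=1}^N|U_j(\theta)|^2
 =\frac{f(\theta)}N\max\Bigl\{|U(\theta)|^2:\ U\in\mathcal P_n,\
 \int|U|^2f\,d\nu=1\Bigr\}.
\end{equation}
The second expression follows by expanding $U$ in the basis, and it shows that
the choice of basis is irrelevant. The reciprocal of the maximum is the
Christoffel function of the weight $f$. The first expression gives
$\int\kappa_{n,\alpha}\,d\nu=1$.

\begin{lemma}\label{lem:kappa}
Under Assumption~\ref{ass:tail}, $\kappa_{n,\alpha}\le C$ on $Q$. If
$\alpha_n\to\alpha$ in $A$, then $\kappa_{n,\alpha_n}\to1$ in $L^1$.
\end{lemma}

Both assertions come from the single inequality \eqref{eq:CS} in
Appendix~\ref{app:symbol}.

\subsection{Traces of Toeplitz ratios}

For real $w\in L^1$, let
\[
 M_{n,\alpha}(w)=T(b_{n,\alpha})^{-1}\,T(b_{n,\alpha}w),
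 \qquad\text{and write }\trN=N^{-1}\tr .
\]
We use H\"older's inequality for operators on a finite-dimensional Hilbert
space \cite[Chapter~2]{SimonTI}: if $1\le p_i<\infty$ and $\sum_i1/p_i=1$, then
$|\tr(M_1\cdots M_k)|\le\prod_i(\tr|M_i|^{p_i})^{1/p_i}$.

\begin{theorem}\label{thm:trace}
Let Assumption~\ref{ass:tail} hold, let $k\ge1$, and let all functions below be
real.
\begin{enumerate}
\item[(a)] If $1\le p_i<\infty$ and $\sum_i1/p_i=1$, then
\[
 |\trN\{M_{n,\alpha}(w_1)\cdots M_{n,\alpha}(w_k)\}|
 \le C\prod_{i=1}^k\|w_i\|_{p_i}.
\]
\item[(b)] If $\alpha_n\to\alpha$ in $A$ and $w_{i,n}\to w_i$ in $L^k$ for each
$i$, then
\[
 \trN\{M_{n,\alpha_n}(w_{1,n})\cdots M_{n,\alpha_n}(w_{k,n})\}
 \longrightarrow\int w_1\cdots w_k\,d\nu .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We omit the subscripts of $M$ and $\kappa$. In the basis of exponentials,
$M(w)$ is the matrix of the self-adjoint operator on $\mathcal P_n$ with
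quadratic form $U\mapsto\int w|U|^2f\,d\nu$. For bounded $w$, this operator is
multiplication by $w$ followed by orthogonal projection onto $\mathcal P_n$.
Choose the basis in \eqref{eq:kappa} to consist of its eigenvectors. The
eigenvalues $\lambda_j=\int w|U_j|^2f\,d\nu$ are then averages of $w$ under
probability measures. Summation, Jensen's inequality and Lemma~\ref{lem:kappa}
give, for $1\le p<\infty$,
\begin{equation}\label{eq:jensen}
 \trN M(w)=\int w\kappa\,d\nu,\qquad
 \frac1N\sum_j|\lambda_j|^p\le\int|w|^p\kappa\,d\nu\le C\|w\|_p^p .
\end{equation}
H\"older's inequality on $\mathcal P_n$ now proves (a).

By (a) with all $p_i=k$, both sides of (b) are multilinear forms on $(L^k)^k$
that are bounded uniformly in $n$. By density, we may therefore assume that
$w_{i,n}=w_i$ are fixed real trigonometric polynomials. Let $m$ be the sum of
their degrees, and set
\[
 E=M(w_1)\cdots M(w_k)-M(w_1\cdots w_k).
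\]
If $j\in\{m,\dots,n-1-m\}^d$, all the products
$w_i\cdots w_ke^{\ii j\cdot\theta}$ lie in $\mathcal P_n$. The projections then
have no effect, so $E$ annihilates $e^{\ii j\cdot\theta}$. Thus $E$ has rank
$O(n^{d-1})$, and its operator norm on $\mathcal P_n$ is at most
$2\prod_i\|w_i\|_\infty$. Hence $\trN E\to0$. Finally,
$\trN M(w_1\cdots w_k)\to\int w_1\cdots w_k\,d\nu$ by \eqref{eq:jensen} and
Lemma~\ref{lem:kappa}.
\end{proof}

\section{Maximum likelihood for the tail parameters}\label{sec:mle}

Let $\Theta=[\tau_-,\tau_+]\times A$ contain $\varphi_0=(\tau_0,\alpha_0)$ in
its interior. In this section and the next, Assumption~\ref{ass:tail} holds and
$Y_n\sim\mathcal N(0,\Sigma_{\varphi_0})$. Let
$\widehat\varphi_n=(\widehat\tau_n,\widehat\alpha_n)$ be any measurable
maximizer over $\Theta$ of
\[
 \ell_n(\varphi)=-\tfrac12\log\det\Sigma_\varphi
 -\tfrac12Y_n^T\Sigma_\varphi^{-1}Y_n .
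\]
Following \cite{SW}, put $a_n=2\log(1/h)$,
$m_j=\int r_{\alpha_0}^{\,j}\,d\nu$, and
\[
 \Delta_n=\frac1{\sqrt N}\begin{pmatrix}1&a_n\\0&1\end{pmatrix},\qquad
 \mathcal S_n=\Delta_n^T\nabla\ell_n(\varphi_0),\qquad
 J=\frac12\begin{pmatrix}1&m_1\\m_1&m_2\end{pmatrix}.
\]
The moments are finite because $|r_{\alpha_0}|\le\Gamma$. By \eqref{eq:origin},
$r_{\alpha_0}$ is not almost everywhere constant. Hence
$v_{\alpha_0}=m_2-m_1^2>0$, and $J$ is positive definite.

\begin{theorem}\label{thm:main}
We have $\mathcal S_n\Rightarrow\mathcal N(0,J)$. The estimator
$\widehat\varphi_n$ is consistent, and
\[
 \Delta_n^{-1}(\widehat\varphi_n-\varphi_0)
 =J^{-1}\mathcal S_n+\oP(1)\Rightarrow\mathcal N(0,J^{-1}).
\]
\end{theorem}

By Remark~\ref{rem:SW}, this contains Theorems~4.2--4.4 of \cite{SW}. The next
statement contains their Corollaries~4.5 and~4.6. In it,
$\widehat\tau_n^{(\alpha_0)}$ and $\widehat\alpha_n^{(\tau_0)}$ denote
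measurable maximizers over $\Theta$ with the other coordinate fixed at its true
value.

\begin{corollary}\label{cor:rates}
With $Z\sim\mathcal N(0,2/v_{\alpha_0})$,
\[
 \Bigl(\sqrt N(\widehat\alpha_n-\alpha_0),\
 \frac{d\sqrt N}{2\log N}\bigl(e^{\widehat\tau_n-\tau_0}-1\bigr)\Bigr)
 \Rightarrow(Z,Z).
\]
Moreover, $\sqrt N(\widehat\tau_n^{(\alpha_0)}-\tau_0)$ and
$a_n\sqrt N(\widehat\alpha_n^{(\tau_0)}-\alpha_0)$ each converge in law to
$\mathcal N(0,2)$.
\end{corollary}

\section{The likelihood: separation, expansion, and estimator limits}
\label{sec:lan}

We use the coordinates
\[
 \delta=\alpha-\alpha_0,\qquad g=\tau-\tau_0-a_n\delta,\qquad
 u=\Delta_n^{-1}(\varphi-\varphi_0)=\sqrt N\,(g,\delta)^T,
\]
and write $\Lambda_n(u)=\ell_n(\varphi)-\ell_n(\varphi_0)$. Let
$T_\delta=T(b_{n,\alpha_0+\delta})$ and
$X=(e^{\tau_0}h^{2\alpha_0-d})^{-1/2}Y_n$. By \eqref{eq:b}, the model
covariance of $X$ is $e^gT_\delta$, and its true covariance is $T_0$. Define
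\begin{gather*}
 D(\delta)=N^{-1}\log\det(T_0^{-1}T_\delta),\qquad
 q(\delta)=N^{-1}X^TT_\delta^{-1}X,\\
 \bar q(\delta)=\trN(T_\delta^{-1}T_0),\qquad W=q-\bar q,
\end{gather*}
with the dependence on $n$ suppressed. Then
\begin{equation}\label{eq:lik}
 -\frac2N\Lambda_n(u)=g+D(\delta)+e^{-g}q(\delta)-q(0).
\end{equation}
Since $\bar q(0)=1$ and $\bar q'(0)=-D'(0)$, differentiation at $u=0$ gives
\begin{equation}\label{eq:score}
 \mathcal S_n=\tfrac12\sqrt N\,\bigl(W(0),\,-W'(0)\bigr)^T .
\end{equation}
The limit $\mathcal S_n\Rightarrow\mathcal N(0,J)$ is
Lemma~\ref{lem:random}(a). The next two results are proved in
Appendix~\ref{app:lik}.

\subsection{Global separation}

\begin{proposition}\label{prop:global}
For each $\varepsilon>0$, with probability tending to one,
$\ell_n(\varphi)<\ell_n(\varphi_0)$ for all $\varphi\in\R\times A$ with
$|\alpha-\alpha_0|\ge\varepsilon$.
\end{proposition}

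\subsection{Local expansion and localization}

\begin{theorem}\label{thm:lan}
For every positive sequence $\varepsilon_n\to0$,
\[
 \sup_{|u|\le\varepsilon_n\sqrt N}
 \frac{|\Lambda_n(u)-u^T\mathcal S_n+\frac12u^TJu|}{1+|u|^2}
 \xrightarrow{\ \mathbb P\ }0 .
\]
\end{theorem}

For bounded $u$, this is the LAN expansion of \cite[Theorem~5.2]{SW}. The
larger range of $u$ gives the rate of convergence directly.

\begin{corollary}\label{cor:tight}
If $\widetilde\varphi_n$ are random points of $\R\times A$ with
$\ell_n(\widetilde\varphi_n)\ge\ell_n(\varphi_0)$, then
$\Delta_n^{-1}(\widetilde\varphi_n-\varphi_0)=\OP(1)$.
\end{corollary}

\begin{proof}
Let $\widetilde u=\sqrt N(\widetilde g,\widetilde\delta)^T$ be the coordinates
of $\widetilde\varphi_n$. By Proposition~\ref{prop:global},
$\widetilde\delta=\oP(1)$. Choose $\varepsilon_n\to0$ so slowly that
$\widetilde\delta=\oP(\varepsilon_n)$ and $\varepsilon_n\sqrt N\to\infty$, and
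apply Theorem~\ref{thm:lan} with $2\varepsilon_n$. On the line
$\delta=\widetilde\delta$, the ratio $\Lambda_n/(N\varepsilon_n^2)$ tends in
probability to $0$ at $g=0$ and to $-1/4$ at $g=\pm\varepsilon_n$. It is
concave in $g$ by \eqref{eq:lik}. Hence, with probability tending to one, it is
negative for all $|g|\ge\varepsilon_n$, and so
$|\widetilde g|<\varepsilon_n$. The expansion therefore applies at
$\widetilde u$:
\[
 0\le\Lambda_n(\widetilde u)=\widetilde u^T\mathcal S_n
 -\tfrac12\widetilde u^TJ\widetilde u+\oP(1)(1+|\widetilde u|^2).
\]
Since $J$ is positive definite and $\mathcal S_n=\OP(1)$, this forces
$\widetilde u=\OP(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rates}]
By Corollary~\ref{cor:tight},
$\widehat u=\Delta_n^{-1}(\widehat\varphi_n-\varphi_0)$ is bounded in
probability. As $\Delta_n\to0$, the estimator is consistent. The point
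$u^*=J^{-1}\mathcal S_n$ is also bounded in probability, so
$\varphi_0+\Delta_nu^*\in\Theta$ with probability tending to one. On this
event, Theorem~\ref{thm:lan} gives
\[
 0\le\Lambda_n(\widehat u)-\Lambda_n(u^*)
 =-\tfrac12(\widehat u-u^*)^TJ(\widehat u-u^*)+\oP(1).
\]
Thus $\widehat u=u^*+\oP(1)$, which proves the theorem.

The joint limit in the corollary follows from
$\sqrt N(\widehat\alpha_n-\alpha_0)=\widehat u_2$ and
$\sqrt N(\widehat\tau_n-\tau_0)=\widehat u_1+a_n\widehat u_2$, since
$a_n\sim(2/d)\log N$ and $(J^{-1})_{22}=2/v_{\alpha_0}$. The restricted
estimators maximize $\Lambda_n$ over the feasible part of a line $u=tz_n$. For
known $\alpha_0$, take $z_n=(1,0)^T$ and $t=\sqrt N(\tau-\tau_0)$. For known
$\tau_0$, take $z_n=(-1,1/a_n)^T$ and $t=a_n\sqrt N(\alpha-\alpha_0)$.
Corollary~\ref{cor:tight} and the same comparison, now on the line, give
\[
 \widehat t=\frac{z_n^T\mathcal S_n}{z_n^TJz_n}+\oP(1)
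 \Rightarrow\mathcal N(0,1/J_{11})=\mathcal N(0,2).\qedhere
\]
\end{proof}

\section{Misspecified spectra with the same leading tail}\label{sec:mis}

We keep the fitted family, but let the data come from a centered stationary
Gaussian field with a different spectral density $S^\star$.

\begin{assumption}\label{ass:mis}
The density $S^\star$ is even and positive, and for some $\eta>d/4$,
\[
 |S^\star(\omega)-S_{\varphi_0}(\omega)|\le C(1+|\omega|^2)^{-\alpha_0-\eta},
 \qquad\omega\in\R^d .
\]
\end{assumption}

\begin{theorem}\label{thm:mis}
Under Assumptions~\ref{ass:tail} and~\ref{ass:mis},
Theorem~\ref{thm:main}, Corollary~\ref{cor:rates} and Theorem~\ref{thm:lan}
hold for data generated from $S^\star$.
\end{theorem}

This contains \cite[Theorem~6.2]{SW}. The proof, in Appendix~\ref{app:mis},
rests on the fact that the relative error of the symbol is $o(N^{-1/2})$ in
$L^p$ for some $p>1$. Theorem~\ref{thm:trace}(a) turns this into a bound on the
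bias of the score.

\section{Discussion}\label{sec:disc}

In the weighted inner product, the nonintegrability of $\psi_\alpha$ plays no
role. What matters is that the symbol changes at most polynomially on the
frequency scale $h$, as in Lemma~\ref{lem:symbol}(a), and that its logarithmic
derivative in $\alpha$ is bounded below and has an exponential moment. This is
why neither a rate of decay for $s_\alpha-1$ nor continuity in frequency is
needed.

The Mat\'ern family with fixed inverse range $k_0$ has
$s_\alpha=\{(1+|\omega|^2)/(k_0^2+|\omega|^2)\}^\alpha$, which satisfies
Assumption~\ref{ass:tail}. For the generalized Wendland family, the assumption
follows from \cite[Proposition~7.2]{SW} and Remark~\ref{rem:SW}. That
verification is separate from the limit theorems and is not reproved here. The
same applies to the GLT and Hellinger estimates of \cite{SW}, which the present
argument bypasses.

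\appendix
\part*{Appendices}

\section*{Roadmap of the proofs}
Appendix~\ref{app:symbol} proves the two lemmas of Section~\ref{sec:field}.
Appendix~\ref{app:moments} applies the trace theorem to $D$, $\bar q$ and $W$.
Appendix~\ref{app:lik} deduces separation and LAN. The law of the data enters
these deductions, and those of Section~\ref{sec:lan}, only through
Lemma~\ref{lem:random} and the fact that $X\ne0$ almost surely.
Appendix~\ref{app:mis} checks that lemma under misspecification.

\section{Aliased symbols and the Christoffel bound}\label{app:symbol}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
For $\theta\in Q$ and $k\ne0$, we have $\pi|k|\le|\theta+2\pi k|\le C|k|$. The
$k$th term of \eqref{eq:b} and its $\alpha$-derivative are therefore bounded by
$C|k|^{-2\alpha_-}\log(2+|k|)$, which is summable. So the series can be
differentiated term by term, and (c) follows from Assumption~\ref{ass:tail} by
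dominated convergence.

Put $t=h^2+|\theta|^2$. Since $t\le1+d\pi^2$, we have $t^{-\alpha}\ge c$.
Separating the term $k=0$ gives
\[
 ct^{-\alpha}\le b_{n,\alpha}(\theta)\le Ct^{-\alpha},\qquad
 \dot b_{n,\alpha}(\theta)=t^{-\alpha}s_\alpha(\theta/h)\log(1/t)+O(t^{-\alpha}).
\]
For fixed $n$, both functions are thus bounded and the first is bounded away
from zero. This gives the assertions about $T(b_{n,\alpha})$. Also,
$\rho_{n,\alpha}=\gamma\log(1/t)+O(1)$, where $\gamma\in(0,1]$ is the share of
the term $k=0$ in $b_{n,\alpha}$. As $-C\le\log(1/t)\le2\log(1/|\theta|)$, this
proves (b).

By periodicity, $b_{n,\alpha}(\theta)$ is comparable on all of $\R^d$ to
$\{h+\operatorname{dist}(\theta,2\pi\Z^d)\}^{-2\alpha}$. Replacing $\theta$ by
$\theta-\zeta$ multiplies the quantity in braces by at most $1+|\zeta|/h$. This
proves (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Take a real $\chi\in C_c^\infty(\R^d)$ equal to one on $[0,L]^d$, and set
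\[
 V(\zeta)=\sum_{j\in\Z^d}\chi(hj)e^{\ii j\cdot\zeta},\qquad
 d\mu_n=N^{-1}|V|^2\,d\nu .
\]
Every $U\in\mathcal P_n$ satisfies
$U(\theta)=\int V(\zeta)U(\theta-\zeta)\,d\nu(\zeta)$. Apply the
Cauchy--Schwarz inequality with weight $f(\theta-\zeta)$, where
$f=b_{n,\alpha}$. By \eqref{eq:kappa}, this gives
\begin{equation}\label{eq:CS}
 \kappa_{n,\alpha}(\theta)\le
 \int\frac{f(\theta)}{f(\theta-\zeta)}\,d\mu_n(\zeta).
\end{equation}

The measures $\mu_n$ satisfy
\begin{equation}\label{eq:mu}
 \mu_n(Q)\to L^{-d}\int_{\R^d}\chi^2,\qquad
 \sup_n\int(1+|\zeta|/h)^{m}\,d\mu_n(\zeta)<\infty
 \quad\text{for every }m\ge0 .
\end{equation}
Indeed, by Parseval's identity, $\mu_n(Q)=N^{-1}\sum_j\chi(hj)^2$, which is a
Riemann sum because $Nh^d\to L^d$. For an integer $m$ and a coordinate $l$, the
Fourier coefficients of $(1-e^{\ii\zeta_l})^mV$ are $m$th differences of $\chi$
with step $h$. They are $O(h^m)$, and $O(N)$ of them are nonzero. Since
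$|\zeta_l|\le\frac\pi2|1-e^{\ii\zeta_l}|$ on $Q$, Parseval's identity gives
$\int|\zeta_l|^{2m}\,d\mu_n=O(h^{2m})$. This proves \eqref{eq:mu}.

For one fixed $\chi$, Lemma~\ref{lem:symbol}(a), \eqref{eq:CS} and
\eqref{eq:mu} give $\kappa_{n,\alpha}\le C$. Now let $\alpha_n\to\alpha$, and
fix $\theta\ne0$ in the interior of $Q$. On $|\zeta|\le\sqrt h$, the integrand
in \eqref{eq:CS} tends to one uniformly, by Lemma~\ref{lem:symbol}(c). The rest
of the integral is at most
$C\sqrt h\int(1+|\zeta|/h)^{2\alpha_++1}\,d\mu_n$, which tends to zero. Hence
$\limsup_n\kappa_{n,\alpha_n}(\theta)\le L^{-d}\int\chi^2$. The infimum of the
right-hand side over $\chi$ is one. Since $\kappa_{n,\alpha_n}$ has integral
one, bounded convergence gives
\[
 \|\kappa_{n,\alpha_n}-1\|_1=2\int(\kappa_{n,\alpha_n}-1)_+\,d\nu
 \longrightarrow0 .\qedhere
\]
\end{proof}

\section{Means and fluctuations in the fitted model}\label{app:moments}

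Write $f_\delta$, $\rho_\delta$ and $M_\delta$ for $b_{n,\alpha}$,
$\rho_{n,\alpha}$ and $M_{n,\alpha}$ at $\alpha=\alpha_0+\delta$. Put
$r=r_{\alpha_0}$ and
\[
 w_\delta=\frac{f_0}{f_\delta},\qquad
 y_\delta=\frac{\psi_{\alpha_0}}{\psi_{\alpha_0+\delta}},\qquad
 R_\delta=T_\delta^{-1}\dot T_\delta=M_\delta(\rho_\delta),\qquad
 G_\delta=T_\delta^{-1}T_0=M_\delta(w_\delta).
\]
If $\delta_n\to0$, then for every $p<\infty$,
\begin{equation}\label{eq:Lp}
 \rho_{\delta_n}\to r,\qquad w_{\delta_n}\to1,\qquad
 \frac{1-w_{\delta_n}}{\delta_n}\to r\qquad\text{in }L^p,
\end{equation}
where $\delta_n\ne0$ in the last limit. To see this, note that
$(1-w_\delta)/\delta=\int_0^1\rho_{s\delta}w_{s\delta}\,ds$. The three limits
thus hold pointwise off the origin, by Lemma~\ref{lem:symbol}(c). By
Lemma~\ref{lem:symbol}(b), all three functions are bounded by
$(1+\Gamma)e^{\varepsilon\Gamma}$ once $|\delta_n|\le\varepsilon$. This
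majorant lies in $L^p$ when $2p\varepsilon<d$.

\begin{lemma}\label{lem:mean}
\textup{(a)} We have $|D'|\le C$, and $D(\delta)\to-\int\log y_\delta\,d\nu$
for each fixed $\delta$.

\textup{(b)} If $\varepsilon_n\to0$, then uniformly in
$|\delta|\le\varepsilon_n$,
\[
 \bar q(\delta)=1-m_1\delta+o(|\delta|),\qquad
 D(\delta)+\bar q(\delta)=1+\tfrac12m_2\delta^2+o(\delta^2).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symbol} and Theorem~\ref{thm:trace}, $D'(s)=\trN R_s$ is
bounded by $C\|\Gamma\|_1$ and tends to $\int r_{\alpha_0+s}\,d\nu$.
Integration from $0$ to $\delta$ gives (a). Next,
\[
 \bar q'(\delta)=-\trN(R_\delta G_\delta),\qquad
 (D+\bar q)'(\delta)=\trN\{R_\delta M_\delta(1-w_\delta)\}.
\]
By \eqref{eq:Lp} and Theorem~\ref{thm:trace}(b), $\bar q'(\delta_n)\to-m_1$ and
$(D+\bar q)'(\delta_n)/\delta_n\to m_2$ for every nonzero sequence
$\delta_n\to0$. These limits are therefore uniform on
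$0<|\delta|\le\varepsilon_n$, and integration gives (b).
\end{proof}

If $X\sim\mathcal N(0,T)$ and $B$ is real symmetric, then $X^TBX$ has the law
of $\sum_j\lambda_jZ_j^2$. Here the $Z_j$ are independent standard normal
variables and the $\lambda_j$ are the eigenvalues of $BT$. In particular,
$\Var(X^TBX)=2\tr\{(BT)^2\}$.

\begin{lemma}\label{lem:random}
The following hold when $X\sim\mathcal N(0,T_0)$.
\begin{enumerate}
\item[(a)] $\mathcal S_n\Rightarrow\mathcal N(0,J)$. In particular, $W(0)$ and
$W'(0)$ are $\OP(N^{-1/2})$.
\item[(b)] If $\delta_n\to0$, then $\sqrt N\,\E|W'(\delta_n)-W'(0)|\to0$.
\item[(c)] For fixed $\delta$ and $K>0$,
$q(\delta)\ge\int\min(y_\delta,K)\,d\nu+\oP(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B_\delta=T_\delta^{-1}\dot T_\delta T_\delta^{-1}$, so that
$q'(\delta)=-N^{-1}X^TB_\delta X$. Both $W$ and $W'$ are centered.

(a) Fix $t\in\R^2\setminus\{0\}$. By \eqref{eq:score}, $t^T\mathcal S_n$ has
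the law of $(2\sqrt N)^{-1}\sum_j\lambda_j(Z_j^2-1)$, where the $\lambda_j$ are
the eigenvalues of $(t_1T_0^{-1}+t_2B_0)T_0=M_0(t_1+t_2\rho_0)$. By
Theorem~\ref{thm:trace}(b),
\begin{equation}\label{eq:powers}
 \frac1N\sum_j\lambda_j^k\longrightarrow\int(t_1+t_2r)^k\,d\nu,\qquad k=2,4 .
\end{equation}
The variance thus tends to $t^TJt$, and the fourth moments of the summands add
up to $O(1/N)$. Lyapunov's theorem and the Cram\'er--Wold device prove (a).

(b) We have $B_\delta T_0=R_\delta G_\delta$ and
$G_\delta R_0=T_\delta^{-1}\dot T_0=M_\delta(w_\delta\rho_0)$. Hence
\begin{align*}
 \tfrac12N\Var\{W'(\delta)-W'(0)\}
 &=\trN\{(R_\delta G_\delta-R_0)^2\}\\
 &=\trN\{(R_\delta G_\delta)^2\}
 -2\trN\{R_\delta M_\delta(w_\delta\rho_0)\}+\trN(R_0^2).
\end{align*}
At $\delta=\delta_n$, each of the last three traces tends to $m_2$, by
\eqref{eq:Lp} and Theorem~\ref{thm:trace}(b). The right-hand side therefore
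tends to zero, which proves (b).

(c) Let $H=T_\delta^{-1/2}T(f_\delta w_\delta)T_\delta^{-1/2}$ be the
covariance of $T_\delta^{-1/2}X$. Then $Z=H^{-1/2}T_\delta^{-1/2}X$ is standard
normal, and $q(\delta)=N^{-1}Z^THZ$. Define $H_K$ like $H$, with
$\min(w_\delta,K)$ in place of $w_\delta$. Then $0\preceq H_K\preceq H$ and
$H_K\preceq KI$. So $q(\delta)\ge N^{-1}Z^TH_KZ$, and this lower bound has
variance at most $2K^2/N$. Its mean is $\trN M_\delta(\min(w_\delta,K))$. Since
$w_\delta\to y_\delta$ off the origin, Theorem~\ref{thm:trace}(b) shows that
the mean tends to $\int\min(y_\delta,K)\,d\nu$.
\end{proof}

\section{Separation and local likelihood expansion}\label{app:lik}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Minimizing \eqref{eq:lik} over $g\in\R$ gives
\begin{equation}\label{eq:profile}
 -\frac2N\Lambda_n(u)\ge F_n(\delta)-W(0),\qquad F_n=D+\log q .
\end{equation}
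By Lemma~\ref{lem:symbol}(b), $\dot T_\delta\succeq-CT_\delta$, and hence
$q'\le Cq$. With Lemma~\ref{lem:mean}(a), this gives $F_n'\le C_1$ for a
deterministic constant $C_1>0$.

Let $\mathcal K=\{\delta\in A-\alpha_0:|\delta|\ge\varepsilon\}$, and define
\[
 F(\delta)=\log\int y_\delta\,d\nu-\int\log y_\delta\,d\nu\in[0,\infty].
\]
The first term is lower semicontinuous by Fatou's lemma. The second is finite
and continuous because $|\log y_\delta|\le|\delta|\Gamma$. For $\delta\ne0$,
\eqref{eq:origin} shows that $y_\delta$ is not almost everywhere constant, so
$F(\delta)>0$ by Jensen's inequality. As $\mathcal K$ is compact, there is
$\gamma>0$ with $F>2\gamma$ on $\mathcal K$. For each fixed
$\delta\in\mathcal K$, Lemma~\ref{lem:mean}(a) and Lemma~\ref{lem:random}(c),
with $K$ large, give $\mathbb P\{F_n(\delta)>2\gamma\}\to1$.

The set $\mathcal K$ consists of at most two compact intervals. It thus has a
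finite subset, independent of $n$, that meets $[\delta,\delta+\gamma/C_1]$ for
every $\delta\in\mathcal K$. With probability tending to one, $F_n>2\gamma$ on
this subset. The bound $F_n'\le C_1$ then gives $F_n>\gamma$ on all of
$\mathcal K$. Since $W(0)=\oP(1)$, the claim follows from \eqref{eq:profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
For $|\delta|\le\varepsilon_n$, the fundamental theorem of calculus gives
\[
 |W(\delta)-W(0)-\delta W'(0)|\le(N^{-1}+\delta^2)\,\xi_n,\qquad
 \xi_n=\int_{-\varepsilon_n}^{\varepsilon_n}
 \frac{|W'(s)-W'(0)|}{N^{-1}+s^2}\,ds .
\]
Since $\int_\R(N^{-1}+s^2)^{-1}\,ds=\pi\sqrt N$, Lemma~\ref{lem:random}(b)
yields
\[
 \E\xi_n\le\pi\sqrt N\sup_{|s|\le\varepsilon_n}\E|W'(s)-W'(0)|
 \longrightarrow0 .
\]
Put $\sigma=N^{-1/2}+|g|+|\delta|$. All remainders below are uniform over
$|g|,|\delta|\le\varepsilon_n$. The preceding bound, Lemma~\ref{lem:mean}(b)
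and Lemma~\ref{lem:random}(a) give
\begin{align*}
 D(\delta)+q(\delta)-q(0)&=\delta W'(0)+\tfrac12m_2\delta^2+\oP(\sigma^2),\\
 q(\delta)-1&=W(0)-m_1\delta+\oP(\sigma).
\end{align*}
The right-hand side of \eqref{eq:lik} therefore equals
\begin{align*}
 &\{D(\delta)+q(\delta)-q(0)\}+(g+e^{-g}-1)+(e^{-g}-1)\{q(\delta)-1\}\\
 &\qquad=-gW(0)+\delta W'(0)+\tfrac12(g^2+2m_1g\delta+m_2\delta^2)
 +\oP(\sigma^2).
\end{align*}
Multiply by $-N/2$, and use \eqref{eq:score} and $N\sigma^2\le3(1+|u|^2)$.
\end{proof}

\section{Transfer to the misspecified law}\label{app:mis}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
We keep all definitions, including that of $\bar q$, and verify the three
conclusions of Lemma~\ref{lem:random}. By Assumptions~\ref{ass:tail}
and~\ref{ass:mis}, $|S^\star/S_{\varphi_0}-1|\le C(1+|\omega|^2)^{-\eta}$.
Moreover, $|\theta+2\pi k|\ge|\theta|$ for $\theta\in Q$. Summing over $k$ as
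in \eqref{eq:b} shows that $X$ has the positive definite covariance
\[
 T^\star=T\bigl(f_0(1+e_n)\bigr),\qquad
 |e_n(\theta)|\le C(1+|\theta|^2/h^2)^{-\eta}.
\]
Thus $T^\star\preceq CT_0$, and $e_n\to0$ boundedly off the origin. Since
$4\eta>d$, there is $p\in(1,2)$ with $2\eta p>d$, and then
$\|e_n\|_p\le Ch^{d/p}=o(N^{-1/2})$.

The means of $W(0)$ and $W'(\delta)$ are now
\[
 \E W(0)=\trN M_0(e_n),\qquad
 \E W'(\delta)=-\trN\{R_\delta M_\delta(w_\delta e_n)\}.
\]
Let $\delta_n\to0$, fix $p_1\in(1,p)$, and let $p_2$ be conjugate to $p_1$. For
large $n$, Theorem~\ref{thm:trace}(a), H\"older's inequality and \eqref{eq:Lp}
give
\begin{equation}\label{eq:bias}
 |\E W(0)|+|\E W'(\delta_n)|
 \le C\|e_n\|_1+C\|\rho_{\delta_n}\|_{p_2}\|w_{\delta_n}e_n\|_{p_1}
 \le C\|e_n\|_p=o(N^{-1/2}).
\end{equation}

(a) By \eqref{eq:score} and \eqref{eq:bias}, $\E\mathcal S_n\to0$. The centered
variable $t^T(\mathcal S_n-\E\mathcal S_n)$ has the same representation as
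before, with the $\lambda_j$ now the eigenvalues of
\[
 (t_1T_0^{-1}+t_2B_0)T^\star=M_0(t_1+t_2\rho_0)\,M_0(1+e_n).
\]
As $1+e_n\to1$ in every $L^k$ with $k<\infty$, Theorem~\ref{thm:trace}(b) again
gives \eqref{eq:powers}, and hence the normal limit.

(b) For real symmetric $B$, the bound $0\preceq T^\star\preceq CT_0$ implies
\[
 \tr(BT^\star BT^\star)\le C\tr(BT^\star BT_0)\le C^2\tr(BT_0BT_0).
\]
So the variance of $W'(\delta_n)-W'(0)$ is still $o(1/N)$. Its mean is
$o(N^{-1/2})$ by \eqref{eq:bias}.

(c) The earlier proof applies with $w_\delta(1+e_n)$ in place of $w_\delta$,
because this function also tends to $y_\delta$ off the origin.

The proofs in Appendix~\ref{app:lik} and Section~\ref{sec:lan} now apply
without change.
\end{proof}

\end{document}
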